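\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lf}{\mathrm{lf}}

\begin{document}

\title{Groups with proper Lipschitz cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cohomology class of a finitely generated group of finite
asymptotic dimension and finite cohomological dimension is proper Lipschitz in
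the sense of Connes, Gromov and Moscovici. Among groups of finite asymptotic
dimension this settles Dranishnikov's problem on the unit class: it is proper
Lipschitz exactly if the cohomological dimension is finite.

If the dimension of the target is allowed to grow with the scale, the same
construction gives a complete answer for finitely generated torsion-free
groups. The only obstruction is then a weakly embedded expander.
\end{abstract}

\maketitle

\section{Introduction}

Connes, Gromov and Moscovici \cite{CGM} singled out those cohomology classes of
a discrete group which are detected by families of Lipschitz maps to Euclidean
space, and they proved the Novikov conjecture for these classes. This raises
the question of which groups have all their cohomology detected in this way.

Throughout, $\Gamma$ is a finitely generated group with neutral element $e$,
word length $|\gamma|$ and word metric $d(g,h)=|g^{-1}h|$. We begin with the
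definition, see \cite{CGM} and also \cite[Section 2]{Dr2}, \cite{Dr3}.

\begin{defn}\label{def:family}
A \emph{Lipschitz family} for $\Gamma$ consists of a finite-dimensional locally
finite simplicial complex $P$ with a free simplicial $\Gamma$-action and a
continuous map $\alpha:P\to\R^N$ such that
\[
   |\alpha(\gamma p)-\alpha(p)|\le|\gamma|
   \qquad\text{for all }\gamma\in\Gamma,\ p\in P .
\]
The family is \emph{proper} if $\alpha$ is a proper map. In this case there is,
for each $\Z\Gamma$-module $L$, a slant product
\[
   \alpha_\cap:H^{\lf}_{N-k}(P/\Gamma;L)\to H^k(\Gamma;L),
\]
which is recalled in Section \ref{sec:families}. The classes in the images of
these maps are called \emph{proper Lipschitz}.
\end{defn}

The model case is the fundamental group of a closed manifold of nonpositive
curvature, where $\alpha$ is built from the inverse of the exponential map.
Hyperbolic groups were treated in \cite{CGM}, and Kato \cite{Kato} adapted the
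method to groups with suitable combings. Dranishnikov \cite{Dr2} obtained proper
families for closed aspherical manifolds whose universal covers have equivariant
acyclic compactifications of Carlsson--Pedersen type. More recently
\cite[Section 2]{Dr3} he asked whether the unit class $1\in H^0(\Gamma;\Z)$ is
always proper Lipschitz. This class is the decisive one, because all others can
be obtained from it by cap products.

Some hypothesis on $\Gamma$ is needed, since expanders are an obstruction
\cite{Dr2}. The positive results just mentioned use a contraction or a
compactification which is compatible with the group action. Finite asymptotic
dimension provides no such structure. It implies the Novikov conjecture by
Yu's theorem \cite{Yu1}, but to our knowledge it has remained open whether it
leads to Lipschitz classes. Our main result says that it does.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group of finite asymptotic dimension. Then
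the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ has finite cohomological dimension.
\item[(ii)] The class $1\in H^0(\Gamma;\Z)$ is proper Lipschitz.
\item[(iii)] Every class in $H^*(\Gamma;L)$ is proper Lipschitz, for every
$\Z\Gamma$-module $L$.
\end{itemize}
If they hold, one family detects all classes, and $N$ can be bounded in terms
of $\asdim\Gamma$ and $\cd\Gamma$.
\end{thm}

No finiteness property of $B\Gamma$ is required. The equivalence also holds,
with the same proof, for all groups which embed coarsely in a finite-dimensional
Hadamard manifold. Groups with torsion are reached by passing to rational
coefficients.

\begin{cor}\label{cor:virtual}
If $\Gamma$ has finite asymptotic dimension and finite virtual cohomological
dimension, then all rational and real cohomology classes of $\Gamma$ are proper
Lipschitz. This applies to the mapping class groups of surfaces of finite type
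and to all their finitely generated subgroups.
\end{cor}

For groups such as $\Z\wr\Z$ the unit class cannot be proper Lipschitz, simply
because the cohomological dimension is infinite. It is therefore natural to let
$N$ depend on the scale, while keeping the modulus of properness fixed. We call
the resulting classes \emph{approximately proper Lipschitz}, see Definition
\ref{def:approx}. For this notion we can determine exactly when the method
applies.

Recall that $\Gamma$ \emph{weakly contains an expander} if there are finite
graphs $X_j$, with uniformly bounded degrees and with Cheeger constants bounded
away from zero, and uniformly Lipschitz maps $\phi_j:X_j\to\Gamma$ such that
$\max_\gamma|\phi_j^{-1}(\gamma)|/|X_j|\to0$. Such groups were constructed by
Gromov \cite{Gr}.

\begin{thm}\label{thm:expander}
For a finitely generated torsion-free group $\Gamma$ the following are
equivalent.
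\begin{itemize}
\item[(i)] $\Gamma$ does not weakly contain an expander.
\item[(ii)] The class $1\in H^0(\Gamma;\Z)$ is approximately proper Lipschitz.
\item[(iii)] Every class in $H^*(\Gamma;L)$ is approximately proper Lipschitz,
for every $\Z\Gamma$-module $L$.
\end{itemize}
\end{thm}

Condition (i) holds for groups which embed coarsely in Hilbert space, hence for
amenable groups and, by \cite{GHW}, for linear groups. The implication
(ii)$\Rightarrow$(i) is the averaging argument of \cite{Dr2}, where it is
attributed to Gromov as well. Our contribution is the converse. We do not decide
for which expander-free groups of infinite asymptotic dimension $N$ can be kept
bounded.

Both theorems come from one construction. Suppose that we have an equivariant
family of Lipschitz maps $F(x,\cdot)$ from $\Gamma$ to a Hadamard manifold $W$,
where $x$ ranges over a free $\Gamma$-manifold $B$. The elements $\gamma$ for
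which $F(x,\gamma)$ is closest to a given point $w\in W$ determine a new point
$\rho(x,w)\in B$. Our space $P$ is a neighborhood of the solution set of
$\rho(x,w)=x$. This equation makes $\alpha$ proper, and the degree of $\alpha$
is a fixed point index, which turns out to be one.

Section \ref{sec:families} reduces the problem to finding a family of degree
one, and Section \ref{sec:fixed} contains the fixed point construction. Theorem
\ref{thm:main} is proved in Section \ref{sec:asdim}, and Theorem
\ref{thm:expander} in Section \ref{sec:expanders}.

\section{Lipschitz families}\label{sec:families}

In this section we set up the slant product and show that the classes it
produces form an ideal.

Let $(P,\alpha)$ be a Lipschitz family. The inequality in Definition
\ref{def:family} says that $\gamma\mapsto\alpha(\gamma^{-1}p)$ is
$1$-Lipschitz for each $p\in P$. For $0<R\le\infty$ we say that the family
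\emph{has radius $R$} if $\{|\alpha|\le t\}$ is compact for all finite $t\le R$.
Thus the proper families are those of radius $\infty$.

Let $E\Gamma$ be the standard model whose $k$-simplices are the tuples
$(\gamma_0,\dots,\gamma_k)$, and let $E_R\subset E\Gamma$ consist of the tuples
of diameter at most $R$. For a point $y$ with barycentric coordinates $t_i$ in
the simplex $(\gamma_0,\dots,\gamma_k)$, put
\[
   A(y,p)=\sum_i t_i\,\alpha(\gamma_i^{-1}p).
\]
This defines a map $A:E_R\times P\to\R^N$ which is invariant under the diagonal
action. We have $|A(y,p)-\alpha(\gamma_0^{-1}p)|\le\max_i d(\gamma_0,\gamma_i)$.
Hence, if the family has radius $R$, the set $A^{-1}(0)$ meets $K\times P$ in a
compact set for every compact $K\subset E_R$.

Choose a singular cocycle $u$ representing the generator of
$H^N(\R^N,\R^N\setminus0;\Z)$. A class in $H^{\lf}_{N-k}(P/\Gamma;L)$ is
represented by an invariant locally finite $L$-valued cycle $b$ on $P$. For a
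singular $k$-simplex $\sigma$ in $E_R$, the expression $(A^*u)(\sigma\times b)$
is a finite sum. It defines an equivariant cocycle $A^*u/b$, and we obtain
\[
   \alpha_\cap:H^{\lf}_{N-k}(P/\Gamma;L)\to H^k(E_R/\Gamma;L).
\]
For $R=\infty$ this is the map in Definition \ref{def:family}.

\begin{defn}\label{def:approx}
Let $T:[0,\infty)\to[0,\infty)$ be a function. A family of radius $R$ is
\emph{$T$-controlled} if, for all finite $t\le R$,
\[
   |\alpha(p)|\le t\ \text{ and }\ |\alpha(\gamma p)|\le t
   \quad\Longrightarrow\quad|\gamma|\le T(t).
\]
A class $c\in H^k(\Gamma;L)$ is \emph{approximately proper Lipschitz} if there
is a function $T$ with the following property: for every finite $R\ge1$ the
restriction of $c$ to $E_R/\Gamma$ lies in the image of $\alpha_\cap$ for some
$T$-controlled family of radius $R$.
\end{defn}

Since $\Gamma$ acts properly on $P$, a proper family is $T$-controlled for some
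$T$. So proper Lipschitz classes are approximately proper Lipschitz.

The space $P/\Gamma$ has a classifying map to $B\Gamma$. We may therefore cap
its locally finite homology classes with cohomology classes of $\Gamma$. The
following formula explains the role of the unit class, compare \cite{Dr3}.

\begin{lem}\label{lem:ideal}
Let $(P,\alpha)$ have radius $R$, let $b\in H^{\lf}_*(P/\Gamma;\Z)$ and let
$c\in H^k(\Gamma;L)$. Then
\[
   \alpha_\cap(c\cap b)=\pm\,c\cup\alpha_\cap(b)
   \quad\text{in }H^*(E_R/\Gamma;L).
\]
\end{lem}

\begin{proof}
The two maps from $(E_R\times P)/\Gamma$ to $B\Gamma$ obtained from the
projections $\pr_E$ and $\pr_P$ classify the same covering. Hence
$\pr_E^*c=\pr_P^*c$. The usual identities between slant, cup and cap products
give
\[
   A^*u/(c\cap b)=\pm(A^*u\cup\pr_P^*c)/b
   =\pm(\pr_E^*c\cup A^*u)/b=\pm\,c\cup(A^*u/b).
\]
These identities come from natural chain homotopies. They therefore remain
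valid for equivariant cochains supported on $A^{-1}(0)$ and locally finite
invariant chains.
\end{proof}

In our examples $P$ will be an oriented smooth $N$-manifold, on which $\Gamma$
acts freely, properly and preserving the orientation. It is triangulated by
lifting a triangulation of $P/\Gamma$. We call this a \emph{manifold family},
and its \emph{degree} is the degree of $\alpha$ over $0\in\R^N$. For
$b=[P/\Gamma]$ the $0$-cocycle $A^*u/b$ takes this value on every vertex of
$E_R$. Lemma \ref{lem:ideal} now has the following consequence.

\begin{cor}\label{cor:degree}
If a manifold family has radius $R\ge1$ and degree $q$, then for every
$c\in H^*(\Gamma;L)$ the restriction of $qc$ to $E_R/\Gamma$ lies in the image
of $\alpha_\cap$. \qed
\end{cor}

\section{Families from fixed points}\label{sec:fixed}

We now describe how to produce manifold families of degree one. We use three
kinds of data.

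First, let $M\subset\R^m$ be open and let $\iota:B\to M$ be a principal
$\Gamma$-covering. Choose a continuous function $\eta:M\to(0,\infty)$ such that
$M$ contains the closed ball of radius $\eta(z)$ about each $z\in M$. For
$y\in B$ let $U(y)\subset B$ be the lift through $y$ of this ball about
$\iota(y)$. For $x\in U(y)$ put
\[
   \delta(x,y)=\frac{\iota(x)-\iota(y)}{\eta(\iota(y))}\in\R^m .
\]
The domain of $\delta$ is closed in $B\times B$, and the subset where
$|\delta|<1$ is open in $B\times B$. The map $\delta$ is continuous and
$\Gamma$-invariant, and it vanishes exactly on the diagonal. If $K\subset B$ is
compact, then so is $\bigcup_{y\in K}U(y)$.

Second, let $W$ be an $n$-dimensional Hadamard manifold with the trivial
$\Gamma$-action and with a global orthonormal frame. Let $\ell(w,v)\in\R^n$ be
the coordinate vector of $\exp_w^{-1}(v)$. Then $|\ell(w,v)|=d(w,v)$, and
$\ell(w,\cdot)$ is $1$-Lipschitz because the curvature is nonpositive.

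Third, let $F:B\times\Gamma\to W$ be a continuous map such that
\begin{equation}\label{eq:F}
   F(gx,g\gamma)=F(x,\gamma)
   \qquad\text{and}\qquad
   d\bigl(F(x,\gamma),F(x,\gamma')\bigr)\le d(\gamma,\gamma').
\end{equation}

\begin{prop}\label{prop:fixed}
Let $\Omega\subset B\times W$ be open and invariant, let $\rho:\Omega\to B$ be
continuous and equivariant, and let $0<R\le\infty$. Put
$V=\{x\in B\mid(x,F(x,e))\in\Omega\}$. Assume the following.
\begin{itemize}
\item[(a)] For every finite $t\le R$ the set
\[
   K_t=\{(x,w)\in\Omega\mid x\in U(\rho(x,w)),\ d(w,F(x,e))\le t\}
\]
is compact.
\item[(b)] There is a homotopy $h_\tau:V\to B$, $0\le\tau\le1$, from
$h_0(x)=\rho(x,F(x,e))$ to a constant map with value in $V$, such that
$\{(x,\tau)\mid h_\tau(x)=x\}$ is compact.
\end{itemize}
Let $P$ be the set of $(x,w)\in\Omega$ for which $\delta=\delta(x,\rho(x,w))$
is defined and $|\delta|<1$, and let
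\[
   \alpha(x,w)=\Bigl(\ell\bigl(w,F(x,e)\bigr),\ \frac{\delta}{1-|\delta|}\Bigr)
   \in\R^{n+m}.
\]
Then $(P,\alpha)$, suitably oriented, is a manifold family of radius $R$ and
degree one.
\end{prop}

\begin{proof}
The set $P$ is open and invariant in $B\times W$. The action is free and
proper, and it preserves the orientation induced by $\iota$ and the frame on
$W$.

The second component of $\alpha$ is invariant. The first component takes the
value $\ell(w,F(x,\gamma^{-1}))$ at $(\gamma x,w)$. Together with \eqref{eq:F}
this gives $|\alpha(\gamma p)-\alpha(p)|\le|\gamma|$.

For finite $t\le R$, the subset of $K_t$ on which $|\delta|\le t/(1+t)$ is
compact and lies in $P$. It contains $\{|\alpha|\le t\}$ as a closed subset.
Hence the family has radius $R$.

It remains to find the degree. The zeros of $\alpha$ lie on the graph
$w=F(x,e)$. The map $(v,w)\mapsto(v,\ell(w,v))$ is a diffeomorphism from a
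neighborhood of the diagonal in $W\times W$ to a neighborhood of $W\times0$.
So $x$ and $\xi=\ell(w,F(x,e))$ can be used as coordinates near this graph. In
these coordinates $\alpha(x,\xi)=(\xi,\beta(x,\xi))$ for a continuous map
$\beta$. The maps $(\xi,\beta(x,s\xi))$, $0\le s\le1$, are defined near the
compact zero set of $\alpha$ and all have the same zeros. The degree of
$\alpha$ thus agrees, up to a global sign, with that of $\beta(\cdot,0)$. The
latter map is a positive multiple of $x\mapsto\delta(x,h_0(x))$.

Finally, $(x,\tau)\mapsto\delta(x,h_\tau(x))$ is defined on the open subset of
$V\times[0,1]$ where $|\delta|<1$. By (b) its zero set is compact, so its degree
does not depend on $\tau$. For $\tau=1$ it is a positive multiple of
$x\mapsto\iota(x)-\iota(y_0)$ near the constant value $y_0\in V$, and this has
degree one.
\end{proof}

The last step is the homotopy invariance of the fixed point index, see
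\cite[Chapter VII]{Dold}.

In both applications $\rho$ comes from a nearest point map. Let $\Delta$ be the
simplicial complex of finitely supported probability measures on $\Gamma$, and
write $\mathbf 1_e\in\Delta$ for the unit mass at $e$. If $\Gamma$ is
torsion-free, it acts freely on $\Delta$. Put
\[
   D(x,w)=\inf_\gamma d(w,F(x,\gamma)),\qquad
   \Sigma(x,w)=\{\gamma\mid d(w,F(x,\gamma))<D(x,w)+1\}.
\]
Whenever $\Sigma(x,w)$ is finite, let $\nu(x,w)\in\Delta$ be the probability
measure proportional to
\[
   \gamma\mapsto\max\{0,\ D(x,w)+1-d(w,F(x,\gamma))\}.
\]
Its support is $\Sigma(x,w)$, and $\nu(gx,w)=g\,\nu(x,w)$. If all the sets
$\Sigma(x,w)$ for $(x,w)$ in some open set lie in one finite subset of
$\Gamma$, then $D$ is a minimum of finitely many continuous functions there.
Hence $\nu$ is continuous on that open set.

\section{Finite asymptotic dimension implies Lipschitz cohomology}
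\label{sec:asdim}

A map $\phi$ from $\Gamma$ to a metric space is a \emph{coarse embedding} if it
is Lipschitz and $d(\phi(g),\phi(h))\ge\kappa(d(g,h))$ for a nondecreasing
function $\kappa\ge0$ tending to infinity. We need the following result of
Dranishnikov \cite{Dr1}.

\begin{thm}\label{thm:embedding}
A metric space of bounded geometry and asymptotic dimension at most $a$ embeds
coarsely in a Hadamard manifold of dimension $2a+2$.
\end{thm}

Such an embedding is not compatible with the group action. We spread its
translates over $B\Gamma$, in the manner of Milnor's join construction, and
then apply Proposition \ref{prop:fixed}.

\begin{thm}\label{thm:hadamard}
Suppose that $\cd\Gamma<\infty$ and that $\Gamma$ embeds coarsely in a Hadamard
manifold $W_0$ of finite dimension. Then $\Gamma$ has a proper manifold family
of degree one. Its dimension is bounded in terms of $\cd\Gamma$ and
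$\dim W_0$.
\end{thm}

\begin{proof}
The group $\Gamma$ is torsion-free and has a countable classifying complex of
dimension at most $\max\{3,\cd\Gamma\}$, see \cite[Chapter VIII]{Brown}. We
replace this by a homotopy equivalent locally finite simplicial complex, embed
it properly in Euclidean space and take an open regular neighborhood. This
gives an aspherical open set $M\subset\R^m$ with fundamental group $\Gamma$,
where $m$ is bounded in terms of $\cd\Gamma$. Let $\iota:B\to M$ be the
universal cover, and choose $\eta$ as in Section \ref{sec:fixed}.

Triangulate $M$. For $0\le j\le m$ let $O_j$ be the union of the open stars, in
the barycentric subdivision, of the barycenters of the $j$-simplices. The sets
$O_j$ cover $M$ and have contractible components. So there are locally constant
maps $g_j:\iota^{-1}(O_j)\to\Gamma$ with $g_j(gx)=g\,g_j(x)$. Shrinking the
cover, we find continuous functions $\chi_j:M\to[0,1]$ with
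$\supp\chi_j\subset O_j$ and $\max_j\chi_j=1$.

Rescale $W_0$ so that the coarse embedding $\phi:\Gamma\to W_0$ has Lipschitz
constant at most $(m+1)^{-1/2}$, and fix $o\in W_0$. Define
\[
   F_j(x,\gamma)=\exp_o\Bigl(\chi_j(\iota(x))\cdot
   \exp_o^{-1}\phi\bigl(g_j(x)^{-1}\gamma\bigr)\Bigr)
\]
if $\iota(x)\in O_j$, and $F_j(x,\gamma)=o$ otherwise. Geodesic contraction
towards $o$ is $1$-Lipschitz. Hence the continuous map $F=(F_0,\dots,F_m)$ to
$W=W_0^{m+1}$ satisfies \eqref{eq:F}. For each $x$ one of the numbers
$\chi_j(\iota(x))$ equals $1$, and therefore
\[
   d\bigl(F(x,\gamma),F(x,\gamma')\bigr)\ge\kappa(d(\gamma,\gamma'))
   \qquad\text{for all }x\in B .
\]

Suppose that $d(w,F(x,e))\le t$. Then $D(x,w)\le t$, so $\Sigma(x,w)$ is
contained in the finite set
\[
   S_t=\{\gamma\mid\kappa(|\gamma|)\le2t+1\},
\]
which contains $e$. In particular $\nu$ is defined and continuous on
$\Omega=B\times W$. Since $\Gamma$ acts freely on $\Delta$ and $B$ is
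contractible, there is an equivariant continuous map $r:\Delta\to B$. We put
$\rho=r\circ\nu$. Let $C_t\subset B$ be the image under $r$ of the simplex
spanned by $S_t$. This set is compact.

We verify the hypotheses of Proposition \ref{prop:fixed} with $R=\infty$. The
set $K_t$ is closed in $B\times W$. For $(x,w)\in K_t$ we have
$\rho(x,w)\in C_t$, so $x$ lies in the compact set $\bigcup_{y\in C_t}U(y)$.
Moreover $w$ is within distance $t$ of $F(x,e)$. Hence $K_t$ is compact, which
is (a). For (b) note that $V=B$, and put
\[
   h_\tau(x)=r\bigl((1-\tau)\,\nu(x,F(x,e))+\tau\,\mathbf 1_e\bigr).
\]
This homotopy takes values in $C_0$, so its fixed point set is compact. The
resulting family has dimension $m+(m+1)\dim W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Theorems \ref{thm:embedding} and \ref{thm:hadamard} there is a
proper manifold family of degree one, with the asserted bound on $N$. Corollary
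\ref{cor:degree} gives (iii), and (iii) contains (ii).

Assume (ii), say $\alpha_\cap(b)=1$ with $b\in H_N^{\lf}(P/\Gamma;\Z)$. By Lemma
\ref{lem:ideal} every $c\in H^k(\Gamma;L)$ equals $\pm\alpha_\cap(c\cap b)$. For
$k>N$ the class $c\cap b$ has negative degree, so $c=0$. Thus
$\cd\Gamma\le N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
Let $\Gamma'\subset\Gamma$ have finite index $q$ and finite cohomological
dimension, and let $(P',\alpha')$ be a proper manifold family of degree one for
$\Gamma'$. Choose left coset representatives $t_1,\dots,t_q$. On
$P=\Gamma\times_{\Gamma'}P'=\bigsqcup_i t_iP'$ put $\alpha(t_ip)=\alpha'(p)$.
This map is proper and has degree $q$. For a generator $s$ of $\Gamma$ we have
$st_i=t_j\gamma'$, where $\gamma'$ ranges over a finite subset of $\Gamma'$.
After dividing $\alpha$ by a constant we therefore have a Lipschitz family for
$\Gamma$, and Corollary \ref{cor:degree} applies.

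Mapping class groups have finite asymptotic dimension by \cite{BBF} and finite
virtual cohomological dimension by \cite{Harer}. Both properties pass to
subgroups.
\end{proof}

\section{Groups without expanders}\label{sec:expanders}

This section is devoted to Theorem \ref{thm:expander}. There may now be no
coarse embedding to start from. Instead we let the parameter $x$ be a measure on
$\Gamma$, and we only ask that $F(x,\cdot)$ spread out this particular measure.

For $\mu\in\Delta$ we write $\Var_\mu f$ for the variance of a function $f$ with
respect to $\mu$. The first lemma translates the absence of expanders into a
statement about variances. Its proof is a variant of the extraction of expanders
from asymptotic and measured expanders in \cite{KLVZ,LSZ}, followed by a
replacement product.

\begin{lem}\label{lem:variance}
Suppose that $\Gamma$ does not weakly contain an expander. Then for every $C>0$
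there is $\theta>0$ with the following property. If $\mu\in\Delta$ and
$\max_\gamma\mu(\gamma)\le\theta$, then $\Var_\mu f>C$ for some $1$-Lipschitz
function $f:\Gamma\to\R$.
\end{lem}

\begin{proof}
If this fails for some $C$, there are measures $\mu$ with arbitrarily small
$\max_\gamma\mu(\gamma)$ such that $\Var_\mu f\le C$ for all $1$-Lipschitz $f$.
After increasing $C$ slightly we may assume that their weights are rational. Fix
such a $\mu$, with support $X$, and fix $s>10\sqrt C$. For $f=d(\cdot,A)$ we have
$\Var_\mu f\ge\mu(A)\mu(A')\,d(A,A')^2$. Hence, of two sets at distance greater
than $s$, one has measure less than $1/10$.

For $A\subset X$ put $\partial A=\{x\in X\setminus A\mid d(x,A)\le s\}$. Let
$A_0\subset X$ be maximal subject to $\mu(A_0)\le1/2$ and
$\mu(\partial A_0)\le\mu(A_0)/2$. The complement of $A_0\cup\partial A_0$ has
measure at least $1/4$, so $\mu(A_0)<1/10$. Put $Y=X\setminus A_0$. Applying
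maximality to $A\cup A_0$, we find
\begin{equation}\label{eq:vertex}
   \mu(\partial A\cap Y)\ge\mu(A)/2
   \qquad\text{for all }A\subset Y\text{ with }\mu(A)\le2/5 .
\end{equation}

Join distinct points $x,y\in Y$ with $d(x,y)\le s$ by an edge of weight
$\min\{\mu(x),\mu(y)\}$. For $A\subset Y$ let $\omega(A)$ be the total weight of
the edges from $A$ to $Y\setminus A$. Choose a lighter endpoint of each of these
edges, and let $Y_0$ be the set of chosen points. Then $\mu(Y_0)\le\omega(A)$.
The sets $A\setminus Y_0$ and $(Y\setminus A)\setminus Y_0$ are at distance
greater than $s$, so one of them, say $A'$, has measure less than $1/10$. As
$\partial A'\cap Y\subset Y_0$, inequality \eqref{eq:vertex} gives
$\mu(A')\le2\mu(Y_0)$. Therefore
\begin{equation}\label{eq:edge}
   \min\{\mu(A),\mu(Y\setminus A)\}\le\mu(A')+\mu(Y_0)\le3\,\omega(A).
\end{equation}

There are constants $d_0,h_0>0$ and graphs of every order with degrees at most
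$d_0$ and edge expansion at least $h_0$, see \cite{HLW}. Let $Q$ be a common
denominator of the weights of $\mu$. Replace each $x\in Y$ by such a graph with
$Q\mu(x)$ vertices, the \emph{cloud} of $x$. If $x$ and $y$ are adjacent, join
their clouds by a matching with $Q\min\{\mu(x),\mu(y)\}$ edges. The resulting
graph has degrees at most $d_0+k$, where $k$ is the cardinality of a ball of
radius $s$ in $\Gamma$.

Let $Z$ be a set of vertices, and let $e(Z)$ be the number of edges leaving it.
Let $A$ be the set of those $x$ whose cloud has more than half of its vertices
in $Z$, and let $Z'$ be the union of these clouds. Counting edges inside clouds
and edges of the matchings separately, we obtain
\[
   e(Z)\ge h_0\,|Z\triangle Z'|,\qquad
   e(Z)\ge Q\,\omega(A)-k\,|Z\triangle Z'| .
\]
Together with \eqref{eq:edge} this yields
\[
   \min\{|Z|,|Z^c|\}\le3Q\,\omega(A)+|Z\triangle Z'|
   \le\Bigl(3+\frac{3k+1}{h_0}\Bigr)e(Z).
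\]
So the Cheeger constant is bounded below independently of $\mu$. Sending each
cloud to its point of $Y$ is an $s$-Lipschitz map to $\Gamma$, and each fiber
contains a proportion at most $2\max_\gamma\mu(\gamma)$ of the vertices. Thus
$\Gamma$ weakly contains an expander, a contradiction.
\end{proof}

For $s\ge1$ let $\Delta_s\subset\Delta$ be the Rips complex of measures whose
support has diameter at most $s$. It is locally finite and cocompact. In the
next lemma it is essential that $S(R)$ does not depend on $s$.

\begin{lem}\label{lem:adapted}
Let $\Gamma$ be torsion-free and suppose that it does not weakly contain an
expander. For every $R>0$ there is a number $S(R)$ with the following property.
For every $s\ge1$ there are $n$ and a continuous map
$F:\Delta_s\times\Gamma\to\R^n$ satisfying \eqref{eq:F} such that, for all
$\mu\in\Delta_s$ and $w\in\R^n$,
\[
   \sum_\gamma\mu(\gamma)\,|F(\mu,\gamma)-w|^2\le R^2
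   \quad\Longrightarrow\quad
   \operatorname{diam}\{\gamma\mid|F(\mu,\gamma)-w|\le R\}\le S(R).
\]
\end{lem}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:variance} for $C=2R^2$. Every
$\mu\in\Delta_s$ has an atom of mass greater than $\theta$, or admits a
$1$-Lipschitz function of variance greater than $2R^2$. Both conditions are
open, and the action on $\Delta_s$ is free, proper and cocompact. Hence there
are open sets $O_1,\dots,O_n\subset\Delta_s$ whose translates cover $\Delta_s$,
each disjoint from its nontrivial translates, and $1$-Lipschitz functions
$f_i:\Gamma\to\R$, such that each $i$ is of one of two types:
\begin{itemize}
\item[(I)] $f_i=d(\cdot,g_i)$ for some $g_i\in\Gamma$, and $\mu(g_i)>\theta$ for
all $\mu\in O_i$;
\item[(II)] $\Var_\mu f_i>2R^2$ for all $\mu\in O_i$.
\end{itemize}
Choose continuous functions $\chi_i\ge0$ with compact support in $O_i$ and
$\sum_i\sum_g\chi_i(g^{-1}\mu)^2=1$. Define the coordinates of $F$ by
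\[
   F_i(\mu,\gamma)=\sum_{g\in\Gamma}\chi_i(g^{-1}\mu)\,f_i(g^{-1}\gamma).
\]
At most one term of this sum is nonzero. For fixed $\mu$ we can thus write
$F_i(\mu,\cdot)=a_iu_i$, where $\sum a_i^2=1$ and each $u_i$ is $1$-Lipschitz.
This proves \eqref{eq:F}. If $a_i\ne0$, then in case (I) the function $u_i$ is
the distance to a point of $\mu$-mass greater than $\theta$, and in case (II) we
have $\Var_\mu u_i>2R^2$.

Now assume that $\sum_\gamma\mu(\gamma)|F(\mu,\gamma)-w|^2\le R^2$. Then
$\sum a_i^2\Var_\mu u_i\le R^2$. So the indices of type (I) contribute at least
$1/2$ to $\sum a_i^2$. There are fewer than $1/\theta$ points of mass greater
than $\theta$. For one of them, say $h$, the indices with $u_i=d(\cdot,h)$
contribute at least $\theta/2$. It follows that
\[
   |F(\mu,\gamma)-F(\mu,h)|\ge\sqrt{\theta/2}\;d(\gamma,h)
   \qquad\text{for all }\gamma .
\]
Also $|F(\mu,h)-w|\le R/\sqrt\theta$, because $\mu(h)>\theta$. Hence
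$S(R)=2\sqrt{2/\theta}\,(R+R/\sqrt\theta)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
We first show that (i) implies (iii). Put $T_j=S(4^j)$ for $j\ge1$. For $t\ge0$
let $j(t)$ be the least $j\ge1$ with $2^j\ge t+2$, and put $T(t)=T_{j(t)}$. By
Corollary \ref{cor:degree} it suffices to construct, for each finite $R\ge1$, a
$T$-controlled manifold family of radius $R$ and degree one.

Choose $J$ with $2^J\ge R+3$, and let $s=\max\{1,T_J\}$. Embed the compact
polyhedron $\Delta_s/\Gamma$ in some $\R^m$, and let $M$ be an open neighborhood
which retracts onto it. Pulling back the covering $\Delta_s\to\Delta_s/\Gamma$
gives a $\Gamma$-covering $\iota:B\to M$ with $\Delta_s\subset B$ and an
equivariant retraction $\pi:B\to\Delta_s$. By cocompactness we can choose $\eta$
so small that
\begin{equation}\label{eq:close}
   \|\pi(x)-y\|_{\ell^1}\le(R+s+3)^{-2}
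   \qquad\text{for all }y\in\Delta_s,\ x\in U(y).
\end{equation}

Let $F^j$ be the map of Lemma \ref{lem:adapted} for the numbers $4^j$ and $s$.
Define
\[
   F(x,\gamma)=\bigl(2^{-j}F^j(\pi(x),\gamma)\bigr)_{j=1,\dots,J},
\]
with values in a Euclidean space $W$. Since $\sum4^{-j}\le1$, it satisfies
\eqref{eq:F}. Consider the continuous invariant function
\[
   \mathcal E(x,w)=\sum_\gamma\pi(x)(\gamma)\,|F(x,\gamma)-w|^2 .
\]
Lemma \ref{lem:adapted}, applied to the $j$th block of coordinates, shows that
for $1\le j\le J$
\begin{equation}\label{eq:scales}
   \mathcal E(x,w)\le4^j\quad\Longrightarrow\quad
   \operatorname{diam}\{\gamma\mid|F(x,\gamma)-w|\le2^j\}\le T_j .
\end{equation}

Put $\Omega=\{\mathcal E<(R+2)^2\}$. For $(x,w)\in\Omega$ let
\[
   \Sigma^+(x,w)=\{\gamma\mid|F(x,\gamma)-w|\le2^J\}.
\]
This set meets $\supp\pi(x)$, and by \eqref{eq:scales} it has diameter at most
$s$. It contains $\Sigma(x,w)$, because $D(x,w)<R+2$. Hence $\nu$ is defined and
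continuous on $\Omega$ and takes values in $\Delta_s\subset B$. We apply
Proposition \ref{prop:fixed} with $\rho=\nu$.

Let $t\le R$ and $(x,w)\in K_t$. Then $D(x,w)\le t$. By \eqref{eq:close} the
supports of $\pi(x)$ and $\nu(x,w)$ meet, so $|F(x,\gamma)-w|\le R+s+3$ for all
$\gamma\in\supp\pi(x)$. Comparing $\pi(x)$ with $\nu(x,w)$ by means of
\eqref{eq:close}, we obtain
\begin{equation}\label{eq:energy}
   \mathcal E(x,w)\le(t+1)^2+1<(t+2)^2 .
\end{equation}
Thus $K_t$, which is closed in $\Omega$, lies in a closed subset of $B\times W$
contained in $\Omega$. It is therefore closed in $B\times W$. Moreover
$e\in\Sigma^+(x,w)$, so $\nu(x,w)$ is supported in the ball of radius $s$ about
$e$. This confines $\nu(x,w)$, then $x$, and then $w$ to compact sets, and (a)
follows.

For $x\in V$ put
\[
   h_\tau(x)=(1-\tau)\,\nu(x,F(x,e))+\tau\,\mathbf 1_e .
\]
This measure is supported in $\Sigma(x,F(x,e))$, which contains $e$ and has
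diameter at most $s$. In particular it lies in $\Delta_s$. If $h_\tau(x)=x$,
then $\pi(x)=x$ is supported on elements $\gamma$ with
$|F(x,\gamma)-F(x,e)|<1$. So all fixed points lie in the set of those
$x\in\Delta_s$ which are supported in the ball of radius $s$ about $e$ and
satisfy $\mathcal E(x,F(x,e))\le1$. This is a compact subset of $V$ containing
$\mathbf 1_e$, which proves (b).

We obtain a manifold family $(P,\alpha)$ of radius $R$ and degree one. Let
$p=(x,w)\in P$ satisfy $|\alpha(p)|\le t$ and $|\alpha(\gamma p)|\le t$, where
$t\le R$. Then $p\in K_t$, and both $F(x,e)$ and $F(x,\gamma^{-1})$ are within
distance $t$ of $w$. By \eqref{eq:energy} we may use \eqref{eq:scales} with
$j=j(t)\le J$, and we get $|\gamma|\le T(t)$. The family is thus
$T$-controlled, and (iii) is proved.

Clearly (iii) implies (ii). For the remaining implication we follow \cite{Dr2}.
Assume (ii), with control function $T$, and suppose that maps
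$\phi_j:X_j\to\Gamma$ exhibit a weakly contained expander. Let $\mu_j$ be the
image of the uniform measure on $X_j$. By the Poincar\'e inequality for
expanders there is a constant $C$, independent of $j$ and $N$, such that
\[
   \sum_\gamma\mu_j(\gamma)\,|f(\gamma)|^2\le C^2
\]
for every $1$-Lipschitz map $f:\Gamma\to\R^N$ with $\mu_j$-mean zero.

Fix $j$ and take $R\ge\max\{1,2C,\operatorname{diam}\supp\mu_j\}$. Let
$(P,\alpha)$ be a $T$-controlled family of radius $R$ with $\alpha_\cap(b)=1$
for some $b$. The weights of $\mu_j$ are the barycentric coordinates of a point
$y\in E_R$. Since $A^*u/b$ is nonzero at $y$, there is $p\in P$ with
$A(y,p)=0$. This means that the $1$-Lipschitz map
$f(\gamma)=\alpha(\gamma^{-1}p)$ has $\mu_j$-mean zero. Hence the set
$\{|f|\le2C\}$ has $\mu_j$-measure at least $3/4$. By the control condition its
diameter is at most $T(2C)$. As this bound is independent of $j$, we have a
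contradiction to $\max_\gamma\mu_j(\gamma)\to0$.
\end{proof}

\end{document}
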